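# Tame simple modules in category 𝒪 for all untwisted quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos, Göhmann, Klümper, Nirov and Razumov showed that the $q$-oscillator modules of the Borel subalgebra of $U_q(L\mathfrak{sl}_{l+1})$ have bases of $\ell$-weight vectors, and computed the $\ell$-weights. We find all simple modules in category $\mathcal O$ with this property, for every simple Lie algebra, and give their $\ell$-weights. We do the same for shifted and unshifted quantum loop algebras. For these we prove that a simple module is tame if and only if it is thin, as expected by Brito and Mukhin.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra and let $q\in\mathbb C^\times$ not be a root of unity. Let $B\subset U_q(L\mathfrak g)$ be the positive Borel subalgebra. The simple $B$-modules $L^{\mathfrak b}(\Psi)$ in category $\mathcal O$ are labelled by rational $\ell$-weights $\Psi$ [HJ]. The same $\Psi$ label the simple modules $L(\Psi)$ of shifted quantum affine algebras [H]. These include all simple finite-dimensional $U_q(L\mathfrak g)$-modules.

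A module is **tame** if it has a basis of $\ell$-weight vectors, that is, if the Cartan currents are diagonalizable. It is **thin** if its generalized $\ell$-weight spaces are one-dimensional.

**Previous results.**

* The main result of [BGKNR] is that the $2(l+1)$ families of $q$-oscillator modules for $\mathfrak{sl}_{l+1}$ are tame, with explicit $\ell$-weights. Their relation to prefundamental modules follows from these formulas.
* These modules belong to a larger family introduced in [FH], now called chamber modules. The extended $QQ$-system for their $q$-characters is proved in [KLLPW].
* Neguţ [N1, N2] and Hernandez–Neguţ [HN] express $\chi_q(L^{\mathfrak b}(\Psi))$ through $\chi_q(L(\Psi))$ for every $\Psi$. However, $q$-characters record only generalized eigenspaces.
* Finite-dimensional tame simple modules were classified in type $A$ by Nazarov–Tarasov [NaT] and in type $B$ by Brito–Mukhin [BM]. The introduction of [BM] states the expectation that tame and thin are equivalent in all types.
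* Freitas–Mukhin [FM] classify the integrable thin simple modules of quantum toroidal $\mathfrak{gl}_n$, and construct and study thin modules of its shifted versions.

**What is new.** Theorem A classifies the tame modules $L(\Psi)$ in all types, of finite or infinite dimension. It constructs them explicitly and proves that they are thin. Theorem B classifies the tame modules $L^{\mathfrak b}(\Psi)$, and so extends the theorem of [BGKNR] to the largest possible class of simple modules.

To my knowledge, Theorem B is new already in type $A$. Theorem A is new even for finite-dimensional modules in the types $C,D,E,F,G$ not covered by [NaT, BM]. In type $A$ it may overlap with [FM].

**Sources of ideas.** Condition (A2) below is modelled on the homogeneous representations of Kleshchev–Ram [KR]; compare also [FRZ]. The picture of particles and walls is suggested by [KTWWY]. Actions defined by residues at simple poles appear in [Y, GLY].

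## 2. Notation and quoted results

Let $\alpha_i$ ($i\in I$) be the simple roots and $\Delta_+$ the positive roots. Put $b_{ij}=(\alpha_i,\alpha_j)$, $d_i=b_{ii}/2$ and $q_i=q^{d_i}$, with $\min d_i=1$.

A *rational $\ell$-weight* is a tuple $m=(m_i(z))_{i\in I}$ of rational functions, regular and nonzero at $0$. For $g=(i,a)\in I\times\mathbb C^\times$, let $\operatorname{ord}_m(g)$ be the order of the **pole** of $m_i$ at $z=1/a$. It is negative at a zero. Define
$$
(A_{(j,a)}^{-1})_i=q^{-b_{ij}}\frac{1-aq^{b_{ij}}z}{1-aq^{-b_{ij}}z},\qquad [\beta]_i=q^{(\alpha_i,\beta)}.
$$
The $A_g$ are multiplicatively independent modulo constants. Given $\Psi$, put $\mu_i=\deg\Psi_i$ and $\mu(\sum n_i\alpha_i)=\sum n_i\mu_i$.

The shifted algebra $U^\mu$ [FT, H] is generated by $x^\pm_{i,r}$ ($r\in\mathbb Z$) and commuting elements $k_i^{\pm1},\kappa_i^{\pm1},h_{i,r}$ ($r\ne0$). Define $\phi_i^\pm(z)=\sum_r\phi^\pm_{i,r}z^r$ by
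$$
\phi_i^+(z)=k_i\exp\Big((q_i-q_i^{-1})\sum_{r>0}h_{i,r}z^r\Big),\qquad
\phi_i^-(z)=\kappa_iz^{\mu_i}\exp\Big(-(q_i-q_i^{-1})\sum_{r<0}h_{i,r}z^{r}\Big).
$$
The relations are the Drinfeld–Serre relations and
$$
k_ix^\pm_{j,s}k_i^{-1}=\kappa_i^{-1}x^\pm_{j,s}\kappa_i=q^{\pm b_{ij}}x^\pm_{j,s},\qquad
[h_{i,r},x^\pm_{j,s}]=\pm\frac{q^{rb_{ij}}-q^{-rb_{ij}}}{r(q_i-q_i^{-1})}x^\pm_{j,r+s},\tag{R1}
$$
$$
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}},\tag{R2}
$$
$$
x^\pm_{i,r+1}x^\pm_{j,s}-q^{\pm b_{ij}}x^\pm_{i,r}x^\pm_{j,s+1}
=q^{\pm b_{ij}}x^\pm_{j,s}x^\pm_{i,r+1}-x^\pm_{j,s+1}x^\pm_{i,r}.\tag{R3}
$$
Taking $\mu=0$ and $\kappa_i=k_i^{-1}$ gives $U_q(L\mathfrak g)$. We use three known facts here and two more in Section 7.

**(Q1)** [FT, H]. The algebra $U^\mu$ has a triangular decomposition. Its halves $U^\pm$ are presented by (R3) and the Serre relations. The module $L(\Psi)$ has finite-dimensional weight spaces, and its $\ell$-weights have the form $m=\Psi\prod A_g^{-1}$. The corresponding eigenvalues of $\phi_i^\pm(z)$ are the expansions of $m_i$ at $0$ and $\infty$.

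Fix a *height* $\operatorname{ht}:\mathbb C^\times\to\mathbb Z$ with $\operatorname{ht}(qa)=\operatorname{ht}(a)+1$. The symbol $<$ and the words above, below and between refer to height.

**(Q2)** For fixed $\Psi$, the $g$ occurring in (Q1) have height bounded above.

Indeed, $L(\Psi)$ is a subquotient of a fusion product of one-dimensional and negative prefundamental modules [H]. The normalized $q$-characters of the latter are limits of those of Kirillov–Reshetikhin modules [HJ]. These in turn are subquotients of tensor products of downward spectral shifts of one fundamental module.

**(Q3)** [N1, N2, HN].
$$\chi_q(L^{\mathfrak b}(\Psi))=\chi_q(L(\Psi))\prod_{\alpha\in\Delta_+}(1-[-\alpha])^{-\max(0,\mu(\alpha))}.$$

## 3. The theorems

### Configurations

A *track* of colour $i$ is a set $\{i\}\times uq_i^{2\mathbb Z}$. Its elements are *sites*. We regard $g=(i,a)$ as the *gap*, or open interval, with midpoint $a$ whose *ends* are the sites $aq_i^{\pm1}$.

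Tracks of colours $i\neq j$ are *adjacent* if $b_{ij}\ne0$ and the ratios of their sites are odd powers of $q^{\min(d_i,d_j)}$. Each site of one then lies inside exactly one gap of the other.

A *configuration* is a finite family of particles and walls, with repetitions allowed. A *particle* $P$ has a track $t(P)$ and a site $\operatorname{top}P$ on it. A *wall* $O$ sits at the midpoint of a gap of some track, and $\operatorname{top}O=\operatorname{bot}O$ is that point. We define the following by induction on the height of the tops.

* The *obstacles* of a track $t$ are the walls on $t$, and those particles $R$ on adjacent tracks for which $t$ has a site between $\operatorname{bot}R$ and $\operatorname{top}R$.
* $O\prec P$ means that $O$ is an obstacle of $t(P)$ and $\operatorname{top}O<\operatorname{top}P$.
* $\operatorname{bot}P$ is the lowest site of $t(P)$ lying above $\operatorname{bot}O$ for all $O\prec P$. It is $-\infty$ if there is no lowest one.

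A *state* $\sigma$ assigns to each particle a site $\sigma(P)\le\operatorname{top}P$ of its track, so that $\sigma(O)<\sigma(P)$ whenever $O\prec P$. Walls do not move. By induction, $\sigma(P)\ge\operatorname{bot}P$. The assignment $\operatorname{top}$ is a state. For a gap $g$ of a track $t$, put
$$
\operatorname{ord}_\sigma(g)=\#\{\text{particles of $t$ at the ends of }g\}-\#\{\text{obstacles of $t$ in }g\}.\tag{1}
$$
The configuration has *highest weight* $\Psi$ if $\operatorname{ord}_{\rm top}=\operatorname{ord}_\Psi$. This determines $\Psi$ up to constants. We then put
$$
m_\sigma=\Psi\prod_P\ \prod_g A_g^{-1},
$$
where $g$ runs over the gaps of $t(P)$ between $\sigma(P)$ and $\operatorname{top}P$.

An obstacle $O$ of $t(P)$ is a *cap* of $P$ if $P\prec O$ or $\operatorname{bot}O>\operatorname{top}P$. A cap lies above $P$ in every state. The configuration is **admissible** if:

* **(A1)** every particle $P$ has a cap whose top lies in the gap just above $\operatorname{top}P$;
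* **(A2)** if $P\ne P'$ are on the same track and $\operatorname{top}P\le\operatorname{top}P'$, then $P$ has at least two caps with tops below $\operatorname{top}P'$.

It is **reduced** if, for every $P$, the gap of $t(P)$ just below $\operatorname{top}P$ contains no wall.

For reduced configurations in types $ADE$, every particle on an adjacent track is an obstacle, and every higher obstacle is a cap. Admissibility then says that each particle has an obstacle directly above it, and that any two particles on a track are separated by two obstacles.

### The configuration of an $\ell$-weight

Given $\Psi$, process the sites in order of increasing height, starting with no particles or walls below all zeros and poles of $\Psi$. Let $u$ be a site of $t$, let $g$ be the gap just below $u$, and let $u^-$ be the lower end of $g$. Let $o(g)$ be the number of particles that are obstacles of $t$ and have top in $g$. This number is already determined. Put
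$$
e=\operatorname{ord}_\Psi(g)+o(g)-n(u^-).\tag{2}
$$
Create $n(u)=\max(e,0)$ particles with top $u$, and $\max(-e,0)$ walls in $g$. Call the result $K(\Psi)$.

If $K(\Psi)$ is finite, it is reduced and has highest weight $\Psi$. By (1), any reduced configuration of highest weight $\Psi$ obeys this recursion, and so equals $K(\Psi)$.

> **Theorem A.** For every $\mathfrak g$ and every rational $\Psi$, the following are equivalent:
>
> 1. $L(\Psi)$ is tame;
> 2. $L(\Psi)$ is thin;
> 3. $K(\Psi)$ is finite and admissible.
>
> In this case $L(\Psi)$ has a basis $v_\sigma$ indexed by the states of $K(\Psi)$. The vector $v_\sigma$ has $\ell$-weight $m_\sigma$, and the action is given by (3) below.

Thus, up to constants in $\Psi$, tame simple modules correspond bijectively to reduced admissible configurations. The criterion is a finite test: the proof shows that the recursion either terminates or violates (A1) or (A2) after finitely many steps.

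> **Theorem B.** The module $L^{\mathfrak b}(\Psi)$ is tame if and only if $K(\Psi)$ is finite and admissible and
> $$\mu(\alpha)\le1\quad\text{for all }\alpha\in\Delta_+.$$
> In this case it has a basis of $\ell$-weight vectors with $\ell$-weights $m_\sigma\,[-\sum_\alpha n_\alpha\alpha]$. Here $\sigma$ runs over the states, and $(n_\alpha)$ over the families of nonnegative integers indexed by the $\alpha\in\Delta_+$ with $\mu(\alpha)=1$.

### Examples

**Oscillator modules.** Let $\mathfrak g=\mathfrak{sl}_{l+1}$, and let $Y$ be a Young diagram with at most $p$ rows and $l+1-p$ columns. Take one wall at $(p,w)$. For each cell $(r,s)$ take a particle of colour $p+s-r$ with top $wq^{1-r-s}$.

This configuration is reduced and admissible, and its states are the reverse plane partitions of shape $Y$. The coweight $\mu$ lies in the Weyl orbit of $\omega_p^\vee$, so Theorem B applies, with $p(l+1-p)-|Y|$ integers $n_\alpha$.

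The module $\theta_a$ of [BGKNR] is the case $p=l$, $w=q$, with $Y$ a column of $l-a+1$ cells. In their notation, the particle of colour $i$ has moved $\sum_{j=i-a+1}^{l-a+1}m_j$ steps. Their modules $\bar\theta_a$ are the case $p=1$.

**Positive prefundamental modules.** Here there are no particles. So the $B$-module $L^+_{i,a}$ is tame exactly when $\alpha_i$ has coefficient $1$ in the highest root.

In the last two examples we write $k$ for $q^k$.

**Type $G_2$.** Take long particles with tops $1,3,5,7$, short particles with tops $2,6$, and long walls at $10$ and $-2-6k$, where $k\ge1$. This is admissible and gives the Kirillov–Reshetikhin modules of the long node. For $k=1$ there are $15$ states.

**Type $D_4$.** Let $1$ be an end node, and let $Y_{1,k}$ be the fundamental $\ell$-weight with pole $(1,k+1)$ and zero $(1,k-1)$. For $Y_{1,0}Y_{1,4}$ the recursion puts two particles at $(1,6)$, so the module is not tame. For $Y_{1,0}Y_{1,2}Y_{1,4}$ it gives an admissible configuration of six particles. So, unlike in type $A$, tameness cannot be tested on all pairs of fundamental factors.

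## 4. Combinatorics of states

A *move* shifts one particle across one gap of its track and turns a state into a state.

Number the particles by nondecreasing height of their tops. In any state, the last particle that is not at its top can move up. Hence every state is reached from $\operatorname{top}$ by downward moves. Also, the pointwise maximum and minimum of two states are states.

**Lemma 1.** A downward move across $g$ adds $\operatorname{ord}_{A_g^{-1}}$ to $\operatorname{ord}_\sigma$. Hence $\operatorname{ord}_\sigma=\operatorname{ord}_{m_\sigma}$.

*Proof.* Let $P$ cross $g=(j,a)$. On its own track, (1) increases by one at $(j,aq_j^{-2})$ and decreases by one at $(j,aq_j^2)$.

Let $i$ be a neighbour of $j$, so that $-b_{ij}=\max(d_i,d_j)$. If $d_i\le d_j$, there is one adjacent track of colour $i$, and $aq_j^{\pm1}$ are midpoints of its gaps. If $d_i>d_j$, then $P$ crosses exactly one site of an adjacent track of colour $i$, namely $a$.

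In both cases $P$ leaves the gap $(i,aq^{-b_{ij}})$ and enters $(i,aq^{b_{ij}})$. It is an obstacle of that track, since it crosses one of its sites. These changes are the poles and zeros of $A_g^{-1}$. ∎

**Lemma 2.** In an admissible configuration, all poles of $m_\sigma$ in $\mathbb C^\times$ are simple. A gap $g$ is a pole of $m_\sigma$ if and only if there is a move across $g$ from $\sigma$. This move is then unique.

*Proof.* Let $g$ be a gap of $t$, with a particle $P$ at one end. We claim that $P$ can cross $g$ if and only if $g$ contains no obstacle of $t$.

Suppose both positions of $P$ give states and an obstacle $O$ lies in $g$. If $\operatorname{top}O<\operatorname{top}P$, then $O\prec P$, which forbids the lower position. Otherwise $\operatorname{top}O>\operatorname{top}P>\sigma(O)$. Then $O$ is a particle, and $\sigma(O)$ is a site of $t(O)$ between $\operatorname{bot}P$ and $\operatorname{top}P$. So $P\prec O$, which forbids the upper position.

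Conversely, suppose $g$ contains no obstacle. A downward move then violates no constraint. If $P$ is at the lower end, (A1) gives $\sigma(P)\neq\operatorname{top}P$. The upward move could therefore only violate a constraint $P\prec R$ with $\sigma(R)$ in $g$. But then $\operatorname{top}P$ is a site of $t$ between $\sigma(R)$ and $\operatorname{top}R$. So $R$ would be an obstacle of $t$ in $g$. This proves the claim.

By (A2), two particles on a track are separated by at least two obstacles in every state. So (1) is positive exactly when one end of $g$ is occupied and $g$ contains no obstacle. It then equals $1$. ∎

**Lemma 3.** Let $D$ be a set of particles closed downwards under $\prec$. There are states in which the particles outside $D$ are at their tops, those in $D$ with finite bottom are at their bottoms, and the rest are arbitrarily low.

*Proof.* Take $N$ large and treat the particles $P\in D$ in order. Put $P$ at the lowest site of height at least $-N$ that lies above all $O\prec P$. The assertion follows by induction from the definition of $\operatorname{bot}$. ∎

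**Lemma 4.** The adjacency graph of tracks is a forest.

*Proof.* A track of colour $i$ has at most one neighbour of colour $j$ unless $d_j>d_i$. A cycle would project onto a subtree of the Dynkin diagram with at least two leaves. Over each leaf, some track would have two distinct neighbours of the same colour. But at most one Dynkin node has a longer neighbour. ∎

## 5. Construction of the modules

**Proposition 5.** If an admissible configuration has highest weight $\Psi$, then $L(\Psi)$ is thin, with $\ell$-weights $m_\sigma$.

*Proof.* Particles on a track keep their order, so $\sigma$ is determined by the multiset of gaps crossed. Hence the $m_\sigma$ are distinct. Let $V$ have basis $(v_\sigma)$, with $\phi^\pm_i(z)$ acting by the expansions of $(m_\sigma)_i$.

For $g=(i,a)$ and $g'=(j,a')$ put
$$
\gamma(g,g')=(A_{g'}^{-1})_i(1/a)=\frac{q^{-b_{ij}}a-a'}{a-q^{-b_{ij}}a'},
$$
which is understood to be $1$ if $b_{ij}=0$.

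A *square* consists of four states related by downward moves of two distinct particles, made in either order. Suppose the moves cross $g$ and $g'$. By Lemma 2, $g$ is a simple pole both before and after crossing $g'$. So $\gamma(g,g')$ is finite and nonzero, and $\gamma(g',g)=\gamma(g,g')^{-1}$.

For a pole $g=(i,a)$ of $m_\sigma$ put
$$\rho(\sigma,g)=\frac{(1-az)(m_\sigma)_i(z)\big|_{z=1/a}}{q_i-q_i^{-1}}\neq0 .$$
Suppose $\sigma\to\sigma'$ moves $P$ down across $g$. Put $c(\sigma,g)=\prod\gamma(g,g')$, taken over the gaps $g'$ crossed in $\sigma$ by the particles numbered after $P$, with multiplicity. Raising those particles step by step, last one first, in both $\sigma$ and $\sigma'$ shows that each factor comes from a square. So $c(\sigma,g)\in\mathbb C^\times$. Define
$$
F_gv_\sigma=c(\sigma,g)v_{\sigma'},\quad E_gv_{\sigma'}=\frac{\rho(\sigma,g)}{c(\sigma,g)}v_\sigma,\quad
x^-_{i,r}=\sum_aa^rF_{(i,a)},\quad x^+_{i,r}=\sum_aa^rE_{(i,a)},\tag{3}
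$$
with all other matrix entries zero. Relation (R1) holds because $m_{\sigma'}=m_\sigma A_g^{-1}$.

Consider a square in which $P$ crosses $g$ and a later particle $R$ crosses $g'$. Put $\gamma=\gamma(g,g')$. Moving $R$ multiplies both $c(\cdot,g)$ and $\rho(\cdot,g)$ by $\gamma$. Moving $P$ leaves $c(\cdot,g')$ unchanged and multiplies $\rho(\cdot,g')$ by $\gamma^{-1}$. So, between opposite corners of the square,
$$
F_gF_{g'}=\gamma F_{g'}F_g,\quad E_{g'}E_g=\gamma E_gE_{g'},\quad E_gF_{g'}=F_{g'}E_g,\quad E_{g'}F_g=F_gE_{g'}.\tag{4}
$$

*Relation (R3).* For $x^-$ it suffices to prove
$$(a-q^{-b_{ij}}a')F_gF_{g'}v_\sigma=(q^{-b_{ij}}a-a')F_{g'}F_gv_\sigma .$$
By symmetry, assume $F_gF_{g'}v_\sigma\ne0$. Then $g$ is a simple pole of $m_\sigma A_{g'}^{-1}$.

If $g$ is a pole of $A_{g'}^{-1}$, the left coefficient vanishes. Also $g$ is not a pole of $m_\sigma$, so $F_gv_\sigma=0$.

Otherwise $g$ is a pole of $m_\sigma$. The two moves are made by different particles, since the gap just below $g'$ is a pole of $A_{g'}^{-1}$. By Lemma 2 they form a square, and (4) applies. Reversing the moves proves (R3) for $x^+$.

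*Relation (R2).* An off-diagonal entry of the commutator connects two states that differ by lowering one particle and raising another. With their maximum and minimum they form a square, so the entry vanishes by (4).

Since $\gamma(g,g)=-1$, we have $\rho(\sigma',g)=-\rho(\sigma,g)$ in (3). By Lemma 2, the diagonal entry of $[x^+_{i,r},x^-_{i,s}]$ at $\sigma$ is therefore $\sum a^{r+s}\rho(\sigma,(i,a))$, summed over all poles of colour $i$. By partial fractions this equals the right side of (R2).

*Serre relations.* Let $S^-$ be a Serre element of weight $-\beta$. Using (R1) and (R2), write $[x^+_{k,r},S^-]$ as a sum of terms $y^\pm_n\phi^\pm_{k,n}$, where $y_n^\pm$ is a polynomial in the $x^-$ of weight $-\beta+\alpha_k$. By (Q1), each $y_n^\pm$ vanishes in $U^-$. No Serre relation contributes in that weight, so it vanishes by (R3) alone. Thus $S^-$ commutes with all $x^+$ on $V$. Likewise $S^+$ commutes with all $x^-$.

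The $m_\sigma$ are distinct and the coefficients in (3) are nonzero. So the $x^-$ generate $V$ from $v_{\rm top}$, and the joint kernel of the $x^+$ is $\mathbb Cv_{\rm top}$. The first fact gives $S^+=0$. The second gives $S^-v_\sigma=0$, by induction on the number of moves from $\operatorname{top}$ to $\sigma$. Together they also show that $V$ is simple. Hence $V=L(\Psi)$. ∎

## 6. Proof of Theorem A

Proposition 5 gives $3\Rightarrow2$, and $2\Rightarrow1$ is clear. We prove $1\Rightarrow3$ after two lemmas.

**Lemma 6.** Let $m$ be an $\ell$-weight of a tame module $L(\Psi)$. Then $\operatorname{ord}_m\le1$. If $\operatorname{ord}_m(g)=1$ and $A_g^{-1}$ does not occur in $m/\Psi$, then $mA_g^{-1}$ is an $\ell$-weight.

*Proof.* Let $X_s$ be the block of $x^\pm_{j,s}$ from the $\ell$-weight space $m$ to the $\ell$-weight space $m'$. By tameness, the relation with $h_{j,1}$ gives $X_{s+1}=aX_s$ for a scalar $a$. If the blocks are not all zero, then $a\ne0$, and (R1) gives $m'=mA_{(j,a)}^{\pm1}$.

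By (R2), the eigenvalue of $\phi^+_{i,n}-\phi^-_{i,n}$ at $m$ therefore has the form $\sum_ac_aa^n$. Here $c_a=0$ unless one of $mA_{(i,a)}^{\pm1}$ is an $\ell$-weight. A multiple pole would contribute a term $n^ka^n$ with $k>0$, and a simple pole gives $c_a\neq0$. In the last assertion, $mA_g$ is excluded by (Q1). ∎

**Lemma 7.** Let $Z$ be a polynomial $\ell$-weight. If $Zm$ is an $\ell$-weight of $L(Z\Psi)$, then $m$ is an $\ell$-weight of $L(\Psi)$.

*Proof.* On $L(\Psi)$, multiply the currents $\sum_r x^+_{i,r}z^r$ and $\phi^\pm_i(z)$ by $Z_i(z)$. This is the shift homomorphism of [FT, H]. The resulting module has $L(Z\Psi)$ as a subquotient. ∎

Now let $L(\Psi)$ be tame. For $y\in\mathbb Z$, let $K_y$ consist of the particles and walls created by (2) at sites of height less than $y$, together with finitely many *auxiliary* walls. These are placed in gaps whose upper end has height at least $y$. We choose enough of them that:

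* $\operatorname{ord}_{\rm top}\le\operatorname{ord}_\Psi$ everywhere (equality already holds in the lower gaps);
* every such gap lying just above the top of a particle contains one.

Auxiliary walls affect neither bottoms nor states. The highest weight of $K_y$ is $Z\Psi$ with $Z$ polynomial. Proposition 5 and Lemma 7 give:

$(*)$ *If $K_y$ is admissible, then $m_\sigma=\Psi\prod A_g^{-1}$ is an $\ell$-weight of $L(\Psi)$ for every state $\sigma$ of $K_y$.*

We show by induction that every $K_y$ is admissible. For $y\ll0$ there are no particles. Assume that $K_y$ is admissible, and let $u$ be a site of height $y$ on a track $t$. Let $P$ be the highest particle of $K_y$ on $t$, if there is one. From now on, obstacles and caps are those of $K(\Psi)$. It suffices to prove:

* **(a)** $n(u)\le1$;
* **(b)** if $\operatorname{top}P=u^-$, then $P$ satisfies (A1);
* **(c)** if $n(u)=1$, then $P$ has two caps with tops below $u$.

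For a gap of $t$ below $u$, formula (1) computes $\operatorname{ord}_{m_\sigma}$, provided we count the $n(u)$ particles at $u$ and use the walls of $K(\Psi)$. This holds for $\sigma=\operatorname{top}$ by (2), and is preserved by moves by Lemma 1.

We also use the following observation.

$(**)$ *If a particle of $t$ has top $v$, then every obstacle $O$ of $t$ with $\operatorname{top}O<v$ has $\operatorname{bot}O<v^-$.*

For walls this holds because (2) never creates both a particle and a wall at the same step. For particles it holds because $t$ has a site between $\operatorname{bot}O$ and $\operatorname{top}O$. In particular, every particle has its bottom strictly below its top.

**Proof of (a).** Suppose $n(u)>0$, and apply Lemma 3 to all particles of $K_y$. By $(**)$, the gap below $u$ then contains no obstacle. So it is a pole of order at least $n(u)$. By $(*)$ and Lemma 6, $n(u)=1$.

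**A test state.** Let $v=\operatorname{top}P$. Let $D$ consist of the particles of $K_y$ that cannot be reached by a chain $P=R_0\prec R_1\prec\dots\prec R_k$ with $k\ge0$. This set is closed downwards. Take a state $\sigma$ as in Lemma 3, so that $\sigma(P)=v$. We claim:

*The obstacles of $t$ lying between $v^-$ and $u$ in $\sigma$ are exactly the caps of $P$ with tops below $u$.*

These caps certainly lie between $v$ and $u$. Let $O$ be any other obstacle with top below $u$. If $\operatorname{top}O<v$, then $O$ is a wall or belongs to $D$. So it lies below $v^-$ by $(**)$.

Suppose $\operatorname{top}O>v$. Since $O$ is not a cap, it is a particle, $\operatorname{bot}O<v$, and $P$ is not an obstacle of $t(O)$. Thus $t(O)$ has no site between $\operatorname{bot}P$ and $v$. It follows that $\operatorname{bot}O<\operatorname{bot}P\le v^-$.

It remains to show that $O\in D$. A chain $P\prec R_1\prec\dots\prec O$ would give a walk from $t(R_1)$ to $t(O)$. The walk avoids $t$, because $P$ is the highest particle of $K_y$ on $t$. Both its ends are adjacent to $t$, so $t(R_1)=t(O)$ by Lemma 4. Then $P$ is an obstacle of $t(O)$, a contradiction. This proves the claim.

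**Proof of (b) and (c).** Let $g_1,\dots,g_r$ be the gaps of $t$ from $u$ down to $v$, and let $g_{r+1}$ be the gap just below $v$.

If (b) fails, then $r=1$ and $g_1$ contains no obstacle in $\sigma$. If (b) holds and (c) fails, then $P$ satisfies (A1), by (b) or by induction. In that case there is exactly one cap below $u$, it lies in $g_r$, and $u$ is occupied. In either case, the claim and (1) give
$$
\operatorname{ord}_{m_\sigma}(g_1)\ge1,\qquad \operatorname{ord}_{m_\sigma}(g_k)\ge0\ \ (2\le k\le r),\qquad \operatorname{ord}_{m_\sigma}(g_{r+1})\ge1 .
$$
None of $A_{g_1}^{-1},\dots,A_{g_r}^{-1}$ occurs in $m_\sigma/\Psi$. Multiplication by $A_{g_k}^{-1}$ raises the order at $g_{k+1}$ by one and does not affect lower gaps of $t$.

By $(*)$ and $r$ applications of Lemma 6, $m_\sigma A_{g_1}^{-1}\cdots A_{g_r}^{-1}$ is an $\ell$-weight. It has a multiple pole at $g_{r+1}$, contradicting Lemma 6. This completes the induction.

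**Finiteness.** Let $P$ be any particle of $K(\Psi)$, and let $g$ be the gap just below its top. By $(*)$, $(**)$ and Lemma 3, $A_g^{-1}$ occurs in an $\ell$-weight of $L(\Psi)$. By (Q2), the tops have bounded height.

The recursion creates nothing outside the finitely many $q^{\mathbb Z}$-cosets that meet the support of $\operatorname{ord}_\Psi$. So there are finitely many particles, and by (2) finitely many walls. Hence $K(\Psi)$ is finite and admissible. ∎

The last step used only the admissibility of all $K_y$. This justifies the remark after Theorem A that the test is finite.

## 7. Proof of Theorem B

### 7.1. Structure of the Borel subalgebra

We use two known descriptions. Degree means loop degree, with $\deg x^\pm_{i,s}=s$.

**(Q4)** [Be, HJ]; see also [FJMM]. There is a triangular decomposition $B=B^-\otimes B^0\otimes B^+$ with $B^\pm=B\cap U^\pm$. The factor $B^0$ is generated by $k_i^{\pm1}$ and $h_{i,r}$ ($r>0$), and $B^+$ by $x^+_{i,r}$ ($r\ge0$).

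The factor $B^-$ has a PBW basis in elements $e_{n\delta-\alpha}k_\alpha$ of weight $-\alpha$ and degree $n$, where $\alpha\in\Delta_+$ and $n\ge1$. The root vectors $e_{n\delta-\alpha}$, and the above $x^+_{i,r}$ and $h_{i,r}$, are polynomials in the affine Chevalley generators $e_j$.

**(Q5)** [NeT, N1]. The shuffle map
$$
x^-_{i_n,s_n}\cdots x^-_{i_1,s_1}\longmapsto\operatorname{Sym}\Big[z_1^{s_1}\cdots z_n^{s_n}\prod_{a<c}\frac{z_a-q^{-b_{i_ai_c}}z_c}{z_a-z_c}\Big]\tag{5}
$$
is injective on $U^-$. Here $z_a$ has colour $i_a$, and Sym symmetrizes within each colour. Each function in the image is a Laurent polynomial divided by $\prod(z_a-z_c)$, taken over pairs of different colours.

For a nonempty set $J$ of variables, let $\nu_J(F)$ be the order of $F$ at $\xi=0$ after multiplying the variables in $J$ by $\xi$. Then $F\in B^-$ if and only if all $\nu_J(F)>0$. Also, $F$ lies in the algebra generated by the $x^-_{i,s}$ with $s\ge0$ if and only if all $\nu_J(F)\ge0$.

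Let $U^-_{\ge\mu}$ be the algebra generated by the $x^-_{i,s}$ with $s\ge\mu_i$. Put $\beta_J=\sum_{a\in J}\alpha_{i_a}$. Shifting indices shows that $F\in U^-_{\ge\mu}$ if and only if $\nu_J(F)\ge\mu(\beta_J)$ for all $J$.

**Lemma 8.** Let $F\in B^-$ have weight $-\beta$ and be homogeneous of degree at least $\mu(\beta)$. Suppose that $\mu(\alpha)\le1$ for all positive roots $\alpha$ strictly smaller than $\beta$. Then $F\in U^-_{\ge\mu}$. In particular, if $\mu\le1$ on $\Delta_+$, then $B^-\subset U^-_{\ge\mu}$.

*Proof.* If $J$ contains all variables, the required inequality is the hypothesis on the degree. Let $J$ be a proper subset, and let $F_0$ be the leading term of $F$ at $\xi=0$. Expanding the factors of (5) that link $J$ to its complement gives
$$F_0=\sum_k F_k'(z_J)\,F_k''(z_{J^c}).$$
Here $F_k'\in U^-$ is nonzero of degree $\nu_J(F)$, and the $F''_k$ may be taken linearly independent.

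Let $\emptyset\neq J'\subset J$. Passing from $F$ to $F_0$ discards some monomials of the numerator and preserves $\nu_{J'}$ of the denominator. Hence $\nu_{J'}(F'_k)\ge\nu_{J'}(F)>0$, and so $F_k'\in B^-$.

Every PBW factor of $F_k'$ has weight $-\alpha$ with $\alpha\le\beta_J<\beta$, and has degree at least $1\ge\mu(\alpha)$. Therefore $\nu_J(F)\ge\mu(\beta_J)$.

In the last assertion, the degree hypothesis follows from the same PBW estimate. ∎

### 7.2. An auxiliary algebra

Let $\mathcal A$ have generators $x^+_{i,r}$ ($r\ge0$), $x^-_{i,s}$ ($s\ge\mu_i$), and commuting $k_i^{\pm1}$, $h_{i,r}$ ($r>0$). Its only other relations are (R1) for these generators, and (R2) with $\phi^-$ replaced by $0$. By the usual triangular argument, all $\mathcal A$-modules generated by a highest vector of $\ell$-weight $\Psi$ have the same simple quotient $N$. We realize $N$ in two ways.

**First realization.** Let $M=U^-$, with the $x^-$ acting by left multiplication. Let $B^0$ act by commuting to the right and evaluating at $\Psi$. To define $x^+_{i,r}\cdot F$, write $[x^+_{i,r},F]\in U_q(L\mathfrak g)$ as an element of $\sum_nU^-\phi^\pm_{i,n}$. Then replace $\phi_i^+(z)$ by $\Psi_i(z)$ and $\phi_i^-(z)$ by $0$. These operators satisfy the relations of $\mathcal A$.

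Let $\bar M$ be the quotient of $M$ by the span of the weight vectors that no monomial in the $x^+_{i,r}$, $r\ge0$, sends to a nonzero multiple of $1$. Then, as $B^0$-modules,
$$
N=\text{image of }U^-_{\ge\mu}\text{ in }\bar M,\qquad L^{\mathfrak b}(\Psi)=\text{image of }B^-\text{ in }\bar M.\tag{6}
$$
The first equality holds because $\mathcal A\cdot1=U^-_{\ge\mu}$.

For the second, we check that $[x^+_{i,r},F]$ has no $\phi^-$ term when $r\ge0$ and $F\in B^-$ has weight $-\beta$. The commutator lies in $B$, so such a term could only be $F'k_i^{-1}$ with $F'\in B^-$. Grade $B$ by giving $k_j$ grade $\alpha_j$ for $j\in I$, and every $e_j$ grade $0$. By (Q4), the commutator and its $\phi^+$ terms have grade $\beta$, while $F'k_i^{-1}$ has grade $\beta-2\alpha_i$. So $F'=0$. Thus $B^-\subset M$ carries the $B^0B^+$-action of the Verma module of $B$, and (6) follows.

**Second realization.** Let $W$ be the negative half of $U_q(\mathfrak g)$. Its generators $f_i$ act by left multiplication, and $k_i$ acts by the weight. The usual skew derivations give operators $\varepsilon_i$ of weight $\alpha_i$ with
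$$\varepsilon_i1=0,\qquad[\varepsilon_i,f_j]=\delta_{ij}\,k_i/(q_i-q_i^{-1}).$$
Their joint kernel is $\mathbb C1$ [J, Chapters 6 and 8].

On $L(\Psi)\otimes W$, let $k_i$ act as $k_i\otimes k_i$, let $h_{i,r}$ act as $h_{i,r}\otimes1$, and put
$$
X^+_{i,r}=x^+_{i,r}\otimes1+\delta_{r,0}\,\kappa_i\otimes\varepsilon_i,\qquad
X^-_{j,s}=x^-_{j,s}\otimes k_j+\delta_{s,\mu_j}\,1\otimes f_j .
$$
Relation (R1) is immediate. In $[X^+_{i,r},X^-_{j,s}]$ the cross terms vanish, because $\kappa_ix^-_{j,s}=q^{b_{ij}}x^-_{j,s}\kappa_i$ and $k_j\varepsilon_i=q^{b_{ij}}\varepsilon_ik_j$.

For $r\ge0$ and $s\ge\mu_i$, the element $\phi^-_{i,r+s}$ is zero unless $(r,s)=(0,\mu_i)$. In that case it equals $\kappa_i$, and its contribution is cancelled by $\kappa_i\otimes[\varepsilon_i,f_i]$.

So $L(\Psi)\otimes W$ is an $\mathcal A$-module with $N$ as a subquotient. In particular, **if $L(\Psi)$ is tame, so is $N$.**

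### 7.3. Sufficiency

Suppose that $K(\Psi)$ is finite and admissible and that $\mu\le1$ on $\Delta_+$. Then $N$ is tame by Theorem A. By Lemma 8 and (6), $L^{\mathfrak b}(\Psi)$ is a $B^0$-submodule of $N$, so it is tame. Its $\ell$-weights follow from Theorem A and (Q3).

### 7.4. Necessity

Suppose that $L^{\mathfrak b}(\Psi)$ is tame.

**Step 1: $L(\Psi)$ is tame.** As in Lemma 6, each block of $x^\pm_{j,s}$ between two $\ell$-weight spaces satisfies $X_{s+1}=aX_s$ for $s\ge1$. If $a=0$, replace these blocks by zero. Otherwise put $X_s=a^{s-1}X_1$ for all $s\in\mathbb Z$; a nonzero block of this kind changes the $\ell$-weight by $A^{\pm1}_{(j,a)}$.

The new operators agree with the old ones for $s\ge2$. They preserve the sum $V$ of the $\ell$-weight spaces whose $\ell$-weights have the form $m=\Psi\prod A_g^{\pm1}$. Let $\phi_i^-(z)$ act on each such space by the expansion of $m_i$ at $\infty$. Then (R1) holds.

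Each matrix entry of the other relations of $U^\mu$ is an exponential polynomial in the indices, with nonzero bases. It vanishes when all indices are large, hence identically. So $V$ is a tame $U^\mu$-module with $L(\Psi)$ as a subquotient. By Theorem A, $K(\Psi)$ is finite and admissible.

**Step 2: $\mu\le1$ on $\Delta_+$.** Suppose not, and let $\alpha$ be a minimal positive root with $\mu(\alpha)\ge2$. Choose $i$ in the support of $\alpha$ and put
$$F=e_{\delta-\alpha}k_\alpha,\qquad r=\mu(\alpha)-1,\qquad G=[h_{i,r},F]\in B^- .$$
Under (5), $G$ is $F$ times a nonzero combination of power sums. So $G\ne0$, and $G$ has degree $\mu(\alpha)$. By Lemma 8, $G\in U^-_{\ge\mu}$. Its degree forces $G=\pi(x^-_{j,\mu_j})$ for a noncommutative polynomial $\pi$. The elements $x^-_{j,\mu_j}$ satisfy the Serre relations of $U_q(\mathfrak g)$, so $\pi(f_j)\ne0$ in $W$.

Let $G_0$ be the component of the class of $G$ in the generalized $\ell$-weight space $\Psi[-\alpha]$. By (6), it may be computed either in $L^{\mathfrak b}(\Psi)$ or in $N$.

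In $L^{\mathfrak b}(\Psi)$ we have $G=(h_{i,r}-\lambda)\cdot F$, where $\lambda$ is the eigenvalue of $h_{i,r}$ at $\Psi$. This is also its eigenvalue at $\Psi[-\alpha]$. By tameness, $G_0=0$.

In $L(\Psi)\otimes W$, the corresponding component of $\pi(X^-_{j,\mu_j})(v_{\rm top}\otimes1)$ is $v_{\rm top}\otimes\pi(f_j)$. On $v_{\rm top}\otimes W$, each $X^+_{j,0}$ acts as a nonzero multiple of $\varepsilon_j$. So some monomial in the $X^+_{j,0}$ sends this component to a nonzero multiple of $v_{\rm top}\otimes1$. Hence $G_0\neq0$ in $N$.

This contradiction completes the proof of Theorem B. ∎

## References

[Be] J. Beck, *Braid group action and quantum affine algebras*, and *Convex bases of PBW type for quantum affine algebras*, Comm. Math. Phys. 165 (1994).

[BGKNR] H. Boos, F. Göhmann, A. Klümper, Kh. S. Nirov, A. V. Razumov, *Oscillator versus prefundamental representations II. Arbitrary higher ranks*, arXiv:1701.02627.

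[BM] M. Brito, E. Mukhin, *Representations of quantum affine algebras of type $B_N$*, arXiv:1411.0562.

[FH] E. Frenkel, D. Hernandez, *Extended Baxter relations and QQ-systems for quantum affine algebras*, arXiv:2312.13256.

[FJMM] B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Finite type modules and Bethe ansatz equations*, arXiv:1609.05724.

[FM] M. Freitas, E. Mukhin, *Thin modules for quantum toroidal $\mathfrak{gl}_n$*, arXiv:2611.41233.

[FRZ] V. Futorny, L. E. Ramirez, J. Zhang, *Combinatorial construction of Gelfand–Tsetlin modules for $\mathfrak{gl}_n$*, Adv. Math. 343 (2019).

[FT] M. Finkelberg, A. Tsymbaliuk, *Multiplicative slices, relativistic Toda and shifted quantum affine algebras*, arXiv:1708.01795.

[GLY] D. Galakhov, W. Li, M. Yamazaki, *Shifted quiver Yangians and representations from BPS crystals*, arXiv:2106.01230.

[H] D. Hernandez, *Representations of shifted quantum affine algebras*, arXiv:2010.06996.

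[HJ] D. Hernandez, M. Jimbo, *Asymptotic representations and Drinfeld rational fractions*, Compos. Math. 148 (2012).

[HN] D. Hernandez, A. Neguţ, *Borel and shifted category $\mathcal O$*, arXiv:2603.00928.

[J] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.

[KLLPW] J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet, A. Weekes, *Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott–Samelson variety*, arXiv:2607.04480.

[KR] A. Kleshchev, A. Ram, *Homogeneous representations of Khovanov–Lauda algebras*, J. Eur. Math. Soc. 12 (2010).

[KTWWY] J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi, *On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products*, arXiv:1806.07519.

[N1] A. Neguţ, *Category $\mathcal O$ for quantum loop algebras*, arXiv:2501.00724.

[N2] A. Neguţ, *Characters of quantum loop algebras*, preprint, 2025.

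[NaT] M. Nazarov, V. Tarasov, *Representations of Yangians with Gelfand–Zetlin bases*, J. Reine Angew. Math. 496 (1998).

[NeT] A. Neguţ, A. Tsymbaliuk, *Quantum loop groups and shuffle algebras via Lyndon words*, Adv. Math. 439 (2024).

[Y] C. Young, *Quantum loop algebras and $\ell$-root operators*, Transform. Groups 20 (2015).
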